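\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\gH}{\mathrel{\mathscr H}}
\newcommand{\gD}{\mathrel{\mathscr D}}
\newcommand{\gJ}{\mathrel{\mathscr J}}
\newcommand{\ol}{\overline}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idrank}{idrank}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Col}{Col}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
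\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Linear sandwich semigroups via rank factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $n\times m$ matrix over a field, and let $\M_{mn}^A$ be the semigroup of $m\times n$ matrices with product $X\star Y=XAY$. Dolinka and East classified the finite semigroups of this kind up to isomorphism. They also found the least number of (idempotent) generators of $\M_{mn}^A$, of its regular and idempotent generated subsemigroups, and of the ideals of the former. We give short proofs of all these results, using only elementary linear algebra and the existence of a perfect matching in a regular bipartite graph. The theorems of Erdos, Dawlings and Gray on products of idempotent matrices, on which the original proofs depend, come out as special cases.
\end{abstract}

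\section{Introduction}

Multiplication of rectangular matrices through a fixed \emph{sandwich matrix} appears in Munn's work on semigroup algebras \cite{Munn} and in Brown's generalised matrix algebras \cite{Brown}. Forgetting the addition leaves the \emph{linear sandwich semigroup} $\M_{mn}^A$, which consists of the $m\times n$ matrices over a field $\F$ under the operation $X\star Y=XAY$. Its regular elements and Green's relations were studied by Kemprasit \cite{Kemprasit} and Chinram \cite{Chinram}.

A thorough study was made by Dolinka and East \cite{DE}. Their principal results, which we treat together as one main theorem, are the isomorphism classification of the finite semigroups $\M_{mn}^A$ \cite[Theorem 6.5]{DE} and the formulae in the table below. The \emph{rank} of a semigroup is the least size of a generating set, and its \emph{idempotent rank} is the least size of a generating set of idempotents. In the table, $|\F|=q$, the matrix $A$ has rank $r$, $l=\min(m,n)$ and $L=\max(m,n)$. We write $P$ for the set of regular elements, $\I_s$ for the set of regular elements of rank at most $s$, and $\E$ for the subsemigroup generated by the idempotents. The last two rows also give the idempotent rank.
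\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c|c|c}
\text{semigroup}&\text{hypothesis}&\text{rank}&\text{in \cite{DE}}&\text{here}\\ \hline
\M_{mn}^A&r<l&\sum_{s=r+1}^l\qb ms\qb ns|\mathrm{GL}_s(\F)|&\text{Theorem 4.12}&\text{Theorem \ref{thm:S1}}\\
\M_{mn}^A&r=l<L&\qb Ll&\text{Theorem 4.14}&\text{Theorem \ref{thm:S2}}\\
P&1\leq r<L&q^{r(L-r)}+1&\text{Theorem 6.10}&\text{Theorem \ref{thm:P}}\\
\I_s&0\leq s<r&q^{s(L-r)}\qb rs&\text{Theorem 8.1}&\text{Theorem \ref{thm:ideals}}\\
\E&r\geq1&q^{r(L-r)}+(q^r-1)/(q-1)&\text{Theorem 7.5}&\text{Theorem \ref{thm:E}}
\end{array}
\]

The route taken in \cite{DE} starts with Green's relations and stability in partial semigroups. It then shows, by comparing Green's classes, that $P$ is an ``inflation'' of the monoid of $r\times r$ matrices. Finally it imports theorems of Erdos \cite{Erdos}, Dawlings \cite{Dawlings}, Gray \cite{Gray} and Waterhouse \cite{Waterhouse} on that monoid, and of Ru\v skuc \cite{Ruskuc} on rectangular groups. The method was later extended to a wide class of categories in \cite{Foundations}; see also \cite{Djurdjev}. There too, ranks are reduced to those of an auxiliary monoid, which must be found separately.

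Our purpose is to prove the same results without this theory and without these five theorems. We write a matrix of rank $s$ as $UV$, where $U$ has $s$ columns and $V$ has $s$ rows, so that sandwich products are controlled by the $s\times s$ matrices $VAU$. The classification then comes from counting a few sets attached to an idempotent. For the ideals we argue directly in the sandwich semigroup: one identity gives idempotent generation, and one matching gives a smallest generating set.

Several of the ideas have earlier sources. Rank factorisations are classical coordinates for matrix semigroups (see \cite{Okninski}). The normal form for $A$, the notation $[M,B,N]$, the lower bound in Lemma \ref{lem:lower}, and the generating sets in Theorem \ref{thm:S2} and Lemma \ref{lem:lift} follow \cite{DE}; general results of the same type as that lemma are in \cite[Section 3]{Foundations}. Obtaining elementary matrices from idempotents of larger size is a familiar step in proofs of Erdos's theorem (see \cite{AJL}). The use of matchings to choose idempotent generators is due to Gray \cite{Gray}. The use of strong connectivity goes back to Howie \cite{Howie}, and appears in general form in \cite[Section 6]{EG}. Our contribution is the direct argument, and none of the theorems stated is new.

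The plan is as follows. Section \ref{sec:prelim} collects the facts we need about matrices. Section \ref{sec:S} describes the regular elements and Green's relations of $\M_{mn}^A$, and finds its rank. Section \ref{sec:P} concerns $P$, and contains the classification (Theorem \ref{thm:class}). Sections \ref{sec:ideals} and \ref{sec:E} deal with the ideals of $P$ and with $\E$.

\section{Preliminaries on matrices}\label{sec:prelim}

We write $\M_{mn}$ for the set of $m\times n$ matrices over $\F$, $\M_s=\M_{ss}$, and $\G_s=\mathrm{GL}_s(\F)$. Empty matrices are allowed as factors and blocks. The symbols $I$, $O$ and $e_{ij}$ denote identity matrices, zero matrices and matrix units of the appropriate sizes. The rank, row space and column space of $X$ are $\rk X$, $\Row X$ and $\Col X$. If $\F$ is finite, then $q=|\F|$, and $\qb ks$ is the number of $s$-dimensional subspaces of $\F^k$.

Recall that two matrices $X,Y$ of the same size and rank satisfy $Y=GXH$ for some invertible $G,H$. Also, every $X\in\M_{mn}$ of rank $s$ has a \emph{rank factorisation} $X=UV$, with $U\in\M_{ms}$ and $V\in\M_{sn}$ both of rank $s$. Here $U$ has a left inverse and $V$ has a right inverse, so the map $B\mapsto UBV$ on $\M_s$ is injective and preserves rank. The matrices with column space $\Col X=\Col U$ and row space $\Row X=\Row V$ are the $UGV$ with $G\in\G_s$.

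\begin{lemma}\label{lem:gauss}
Let $s\geq1$.
\begin{itemize}
\item[(i)] $\M_s$ is generated by the matrices $I+bc$, where $b$ is a column and $c$ is a row.
\item[(ii)] $\M_s$ is generated by $\G_s$ together with any one matrix of rank $s-1$.
\item[(iii)] If $\F$ is finite, then $\G_s$ is generated by at most $s+1\leq2^s$ matrices.
\end{itemize}
\end{lemma}

\begin{proof}
By Gaussian elimination, $\G_s$ is generated by the invertible matrices $I+\lambda e_{ij}$ (with $i=j$ allowed), and $\M_s$ by these and the matrices $I-e_{ii}$. This gives (i). It also gives (ii), since each $I-e_{ii}$ has rank $s-1$.

For (iii), take $D=\operatorname{diag}(\omega,1,\ldots,1)$ with $\omega$ a generator of $\F^\times$, the $s-1$ adjacent transposition matrices, and $I+e_{12}$ if $s\geq2$. Conjugating $I+e_{12}$ by powers of $D$ gives each $I+\lambda e_{12}$ with $\lambda\neq0$. Conjugating these, and the powers of $D$, by permutation matrices gives the remaining generators above. As $\G_s$ is finite, inverses are positive powers.
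\end{proof}

The only other result we quote is the perfect matching theorem for regular bipartite graphs.

\begin{thm}[K\"onig \cite{Konig}]\label{thm:konig}
If all row and column sums of a square $0$--$1$ matrix equal the same positive integer, then its columns can be permuted so that every diagonal entry is $1$.
\end{thm}

\section{Linear sandwich semigroups}\label{sec:S}

Fix $m,n\geq1$ and $A\in\M_{nm}$, and put $r=\rk A$, $l=\min(m,n)$ and $L=\max(m,n)$. Let $J\in\M_{nm}$ be the matrix $e_{11}+\cdots+e_{rr}$, and write $A=GJH$ with $G,H$ invertible. Then $X\mapsto HXG$ is an isomorphism $\M_{mn}^A\to\M_{mn}^J$, so we work with $S=\M_{mn}^J$. Transposition is an anti-isomorphism that exchanges $m$ with $n$ and rows with columns; this is what we mean by duality.

Let $\ol X$ be the upper left $r\times r$ block of $X\in S$. Then $\ol{X\star Y}=\ol X\,\ol Y$ and $\rk\ol X=\rk JXJ$. For $s\geq0$ put
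\[
\U_s=\{U\in\M_{ms}:\rk JU=s\}\qquad\text{and}\qquad\V_s=\{V\in\M_{sn}:\rk VJ=s\}.
\]
Thus $U\in\U_s$ precisely when $VJU=I$ for some $V\in\M_{sn}$, and dually. We constantly use the rule
\begin{equation}\label{eq:rule}
(UBV)\star(U'B'V')=U\cdot B(VJU')B'\cdot V'.
\end{equation}
Let $P$ be the set of \emph{regular} elements, that is, of those $X$ with $X\in X\star S\star X$.

\begin{prop}\label{prop:reg}
Let $X\in S$ have rank $s$ and rank factorisation $UV$. Then
\begin{itemize}
\item[(i)] $X$ is idempotent if and only if $VJU=I$,
\item[(ii)] $X\in P$ if and only if $U\in\U_s$ and $V\in\V_s$, and this is equivalent to $\rk JXJ=\rk X$.
\end{itemize}
\end{prop}

\begin{proof}
We have $X\star X=U(VJU)V$ and $X\star Y\star X=U(VJ)Y(JU)V$, and we may cancel $U$ and $V$. The equation $(VJ)Y(JU)=I$ has a solution $Y$ exactly when $VJ$ and $JU$ both have rank $s$. This is also exactly when $JXJ=(JU)(VJ)$ has rank $s$.
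\end{proof}

We shall not need Green's relations, but they are quickly obtained. Put
\[
P_1=\{X\in S:\rk XJ=\rk X\}\qquad\text{and}\qquad P_2=\{X\in S:\rk JX=\rk X\}.
\]
In the notation above, $X\in P_1$ means $V\in\V_s$, and $X\in P_2$ means $U\in\U_s$. So $P=P_1\cap P_2$, and membership of $P_2$ depends only on the column space.

\begin{prop}
Let $X,Y\in S$ be distinct. Then $X\leq_{\mathscr R}Y$ if and only if $\Col X\subseteq\Col YJ$, and $X\leq_{\mathscr L}Y$ if and only if $\Row X\subseteq\Row JY$. We have $X\leq_{\mathscr J}Y$ if and only if one of these holds or $\rk X\leq\rk JYJ$. Moreover,
\begin{itemize}
\item[(i)] $X\gR Y$ if and only if $X,Y\in P_1$ and $\Col X=\Col Y$,
\item[(ii)] $X\gL Y$ if and only if $X,Y\in P_2$ and $\Row X=\Row Y$,
\item[(iii)] ${\gD}={\gJ}$, and $X\gJ Y$ if and only if $X\gR Y$, or $X\gL Y$, or $X,Y\in P$ and $\rk X=\rk Y$.
\end{itemize}
\end{prop}

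\begin{proof}
The three conditions for the preorders say that $X$ lies in $YJ\M_{mn}$, in $\M_{mn}JY$ and in $\M_{mn}JYJ\M_{mn}$, respectively. Part (i) follows since $\Col YJ\subseteq\Col Y$, with equality just when $Y\in P_1$. Part (ii) is dual.

If $X=UV$ and $Y=U'V'$ are rank factorisations of regular elements of equal rank, then $X\gR UV'\gL Y$, so $X\gD Y$. Now let $X\gJ Y$ with, say, $Y\notin P$. Then $\rk X=\rk Y>\rk JYJ$, so by duality we may assume $\Col X\subseteq\Col YJ$. This forces $\Col X=\Col Y$ and $Y\in P_1$. Hence $Y\notin P_2$, and so $X\notin P_2$. Thus $\rk JX<\rk Y$, and $Y\leq_{\mathscr J}X$ can only hold because $\Col Y\subseteq\Col XJ$. Therefore $X\gR Y$.
\end{proof}

We turn to generating sets, beginning with a lower bound.

\begin{lemma}\label{lem:lower}
Let $\Omega$ generate a subsemigroup $T$ of $S$, and let $X\in T$ have the greatest rank among members of $T$. Then $\Omega$ contains a matrix with column space $\Col X$ and a matrix with row space $\Row X$.
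\end{lemma}

\begin{proof}
If $X=X_1\star\cdots\star X_k$ with all $X_i\in\Omega$, then $\Col X\subseteq\Col X_1$ and $\Row X\subseteq\Row X_k$. Both are equalities, by maximality of $\rk X$.
\end{proof}

\begin{thm}\label{thm:S1}
If $r<l$, then $\Omega=\{X\in S:\rk X>r\}$ generates $S$ and lies in every generating set. So if $\F$ is finite, then $\rank(S)=\sum_{s=r+1}^l\qb ms\qb ns|\G_s|$.
\end{thm}

\begin{proof}
Products have rank at most $r$, so every generating set contains $\Omega$. If $\rk X=s\leq r$, write $X=GDH$ with $G,H$ invertible and $D=e_{11}+\cdots+e_{ss}\in\M_{mn}$. Since $l>r$, the matrix $Y=D+e_{ll}$ has rank $s+1$ and satisfies $YJY=D$. So $X=(GY)\star(YH)$ is a product of matrices of rank $s+1$, and $X\in\langle\Omega\rangle$ by downward induction on $s$. For the formula, count the matrices of rank $s$ by column space and row space.
\end{proof}

\begin{thm}\label{thm:S2}
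If $r=l<L$ and $\F$ is finite, then $\rank(S)=\qb Ll$.
\end{thm}

\begin{proof}
By duality assume $r=m<n$, so that $X\star Y=\ol XY$. By Lemma \ref{lem:lower}, we need a generator for each of the $\qb nm$ possible row spaces of dimension $m$. We choose one matrix for each, forming a set $\Omega$.

There are $q^{m(n-m)}\geq2^m$ spaces of the form $\Row[I\ N]$, and each can be represented by $[G\ GN]$ with any $G\in\G_m$ we please. By Lemma \ref{lem:gauss}(iii), we can arrange that these $G$ generate $\G_m$. Represent the other spaces arbitrarily. The representative $V$ of the span of the standard basis vectors numbered $1,\ldots,m-1,n$ has $\rk\ol V=m-1$. So $\ol\Omega$ generates $\M_m$, by Lemma \ref{lem:gauss}(ii).

Any $X\in S$ has its row space inside that of some $V\in\Omega$, so $X=BV$ with $B\in\M_m$. Writing $B=\ol V_1\cdots\ol V_k$ with $V_i\in\Omega$, we get $X=V_1\star\cdots\star V_k\star V$.
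\end{proof}

\section{The regular subsemigroup}\label{sec:P}

For $0\leq s\leq r$, let $\I_s=\{X\in P:\rk X\leq s\}$. Note that $P=\I_r$.

\begin{lemma}\label{lem:Is}
For $0\leq s\leq r$ we have $\I_s=\U_s\M_s\V_s$, and this is a subsemigroup of $S$. If $\F$ is finite, then the members of $\U_s$ have $q^{s(m-r)}\qb rs$ different column spaces, and the members of $\V_s$ have $q^{s(n-r)}\qb rs$ different row spaces.
\end{lemma}

\begin{proof}
If $U\in\U_s$, $B\in\M_s$ and $V\in\V_s$, then $\rk(JUBVJ)=\rk B=\rk(UBV)$, so $UBV\in\I_s$. Conversely, take a rank factorisation of $X\in\I_s$. As $s\leq\rk J$, we can append columns to its first factor and rows to its second to obtain $U\in\U_s$ and $V\in\V_s$. Then $X=U\left[\begin{smallmatrix}I&O\\O&O\end{smallmatrix}\right]V$. Closure follows from \eqref{eq:rule}.

A matrix lies in $\U_s$ when its top $r\times s$ block has rank $s$, so $|\U_s|=q^{s(m-r)}\qb rs|\G_s|$. Each column space occurs $|\G_s|$ times. The count of row spaces is dual.
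\end{proof}

This is already enough for the classification.

\begin{thm}\label{thm:class}
Let $S$ and $S'$ be linear sandwich semigroups over finite fields, with parameters $(q,m,n,r)$ and $(q',m',n',r')$. Then $S\cong S'$ if and only if either
\begin{itemize}
\item[(a)] $r=r'=0$ and $q^{mn}=(q')^{m'n'}$, or
\item[(b)] $r=r'\geq1$ and $(q,m,n)=(q',m',n')$.
\end{itemize}
If $r\geq1$, then $S\cong S'$ if and only if their regular subsemigroups are isomorphic.
\end{thm}

\begin{proof}
We read the parameters off the abstract semigroup $P$. If $E=UV$ is a rank factorisation of an idempotent of rank $s$, then $E\star P\star E=U\M_sV$ by \eqref{eq:rule} and Lemma \ref{lem:Is}. This set has $q^{s^2}$ elements. Idempotents $e_{11}+\cdots+e_{ss}$ exist for all $0\leq s\leq r$, so the sizes that occur are $1,q,q^4,\ldots,q^{r^2}$. They determine $r$. If $r\geq1$, they also determine $q$ and identify the idempotents of rank $1$.

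Let $E=uv$ be such an idempotent. The non-zero idempotents $F$ with $E\star F=F$ are the matrices $uw$, where $w$ is a row with $wJu=1$. There are $q^{n-1}$ of them. Dually, $q^{m-1}$ non-zero idempotents satisfy $F\star E=F$. So $P$ determines $m$ and $n$ as well.

An isomorphism $S\to S'$ restricts to the regular subsemigroups, so it forces (a) or (b). Conversely, under (a) both are zero semigroups of the same size. Under (b) the fields are isomorphic, and both semigroups are isomorphic to $\M_{mn}^J$. The last assertion follows, since (b) was deduced from $P$ alone.
\end{proof}

For $M\in\M_{m-r,r}$, $B\in\M_r$ and $N\in\M_{r,n-r}$, put $[M,B,N]=\left[\begin{smallmatrix}I\\M\end{smallmatrix}\right]B\,[I\ N]$. Members of $\U_r$ and $\V_r$ have an invertible leading $r\times r$ block, so $P=\U_r\M_r\V_r$ consists exactly of these matrices. Also,
\[
\ol{[M,B,N]}=B\qquad\text{and}\qquad[M,B,N]\star[M',B',N']=[M,BB',N'].
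\]
The next lemma will be applied to both $P$ and $\E$.

\begin{lemma}\label{lem:lift}
Let $\F$ be finite and $r\geq1$, and put $Q=q^{r(L-r)}$. Let $W$ be a submonoid of $\M_r$ whose group of units $W^\times=W\cap\G_r$ is generated by at most $Q$ matrices. Let $\Gamma$ be a smallest set such that $W^\times\cup\Gamma$ generates $W$. Then $T=\{X\in P:\ol X\in W\}$ has rank $Q+|\Gamma|$. If $W^\times=\{I\}$ and $\Gamma$ consists of idempotents, then this is also the idempotent rank.
\end{lemma}

\begin{proof}
Let $\Omega$ generate $T$. The matrices $[M,I,N]\in T$ have $q^{r(m-r)}$ column spaces and $q^{r(n-r)}$ row spaces, so $\Omega$ has at least $Q$ members of rank $r$, by Lemma \ref{lem:lower}. For each such member $X$ we have $\ol X\in W^\times$. As $\ol\Omega$ generates $W$, there are at least $|\Gamma|$ further members.

Conversely, choose pairs $(M_i,N_i)$ for $1\leq i\leq Q$ so that every $M$ and every $N$ occurs. Choose generators $G_1,\ldots,G_Q$ of $W^\times$, with repeats allowed, and let
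\[
\Omega=\{[M_i,G_i,N_i]:1\leq i\leq Q\}\cup\{[O,B,O]:B\in\Gamma\}.
\]
Taking powers, $\langle\Omega\rangle$ contains each $[M_i,I,N_i]$. Multiplying these in pairs, it contains every $[M,I,N]$. Any $B\in W$ equals $\ol X$ for some $X\in\langle\Omega\rangle$, and then $[M,B,N]=[M,I,N]\star X\star[M,I,N]$. So $\Omega$ generates $T$. Under the final hypothesis, $\Omega$ consists of idempotents.
\end{proof}

\begin{thm}\label{thm:P}
If $1\leq r<L$ and $\F$ is finite, then $\rank(P)=q^{r(L-r)}+1$.
\end{thm}

\begin{proof}
Take $W=\M_r$ in Lemma \ref{lem:lift}. Since $Q\geq2^r$, Lemma \ref{lem:gauss} shows that the hypothesis on $W^\times$ holds and that $|\Gamma|=1$.
\end{proof}

\section{Ideals}\label{sec:ideals}

Call $U\in\U_s$ and $V\in\V_s$ \emph{linked} if $VJU$ is invertible, and in that case put
\[
E(U,V)=U(VJU)^{-1}V.
\]
Both the relation and the matrix depend only on $\Col U$ and $\Row V$. By Proposition \ref{prop:reg}, the $E(U,V)$ are exactly the idempotents of rank $s$.

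\begin{lemma}\label{lem:link}
Let $1\leq s\leq r$. The following statements and their duals hold.
\begin{itemize}
\item[(i)] Any two members of $\U_s$ are linked to a common member of $\V_s$.
\item[(ii)] If $\F$ is finite, then each $U\in\U_s$ is linked to exactly $q^{s(n-s)}$ row spaces.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Two subspaces of $\F^n$ of equal dimension have a common complement. Indeed, while they are proper their union is not $\F^n$, so we may adjoin an outside vector to both and repeat. Given $U,U'\in\U_s$, take $V\in\M_{sn}$ whose kernel is a common complement of $\Col JU$ and $\Col JU'$. Then $VJU$ and $VJU'$ are invertible, and in particular $V\in\V_s$.

(ii) Each row space linked to $U$ is $\Row V$ for exactly one solution $V$ of $VJU=I$. This linear system has $q^{s(n-s)}$ solutions, all in $\V_s$.
\end{proof}

\begin{prop}\label{prop:idgen}
If $0\leq s<r$, then $\I_s$ is generated by its idempotents of rank $s$.
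\end{prop}

\begin{proof}
As $\I_0=\{O\}$, assume $s\geq1$. Let $T$ be generated by these idempotents, and let $U\in\U_s$ and $V\in\V_s$. By Lemma \ref{lem:Is}, we must show that $U\M_sV\subseteq T$.

Suppose first that $VJU=I$. Since $\rk VJ<\rk J$, there is a column $x$ with $VJx=0$ and $Jx\neq0$. As $V$ is injective on $\Col JU$, we have $Jx\notin\Col JU$. So there is a row $y$ with $yJU=0$ and $yJx=1$. For any column $b$ and row $c$ of length $s$, the matrices $U(V+by)$ and $(U+xc)V$ are idempotents of rank $s$, and
\[
U(V+by)\star(U+xc)V=U(I+bc)V.
\]
The map $B\mapsto UBV$ is a homomorphism by \eqref{eq:rule}, so Lemma \ref{lem:gauss}(i) gives $U\M_sV\subseteq T$.

In general, choose $V'$ with $V'JU=I$, and then $U'$ linked to both $V'$ and $V$. By \eqref{eq:rule} and the first case, $U\M_sV=(U\M_sV')\star E(U',V)\subseteq T$.
\end{proof}

\begin{thm}\label{thm:ideals}
The ideals of $P$ are $\I_0\subset\I_1\subset\cdots\subset\I_r$. For $0\leq s<r$, the ideal $\I_s$ is generated by its idempotents of rank $s$, and if $\F$ is finite then
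\[
\rank(\I_s)=\idrank(\I_s)=q^{s(L-r)}\qb rs.
\]
\end{thm}

\begin{proof}
Each $\I_s$ is an ideal, since multiplication cannot increase rank. Given an ideal, let $X=UV$ be a rank factorisation of a member of greatest rank $s$. Choose $U',V'$ with $V'JU=VJU'=I$. Any member $U''BV''$ of $\U_s\M_s\V_s$ equals $(U''BV')\star X\star(U'V'')$, so the ideal is $\I_s$.

Now let $\F$ be finite. We may assume $1\leq s<r$ and, by duality, $m\leq n$. Put $d=q^{s(n-r)}\qb rs$. Lemmas \ref{lem:lower} and \ref{lem:Is} give $\rank(\I_s)\geq d$. By Proposition \ref{prop:idgen}, it remains to find $d$ idempotents of rank $s$ whose products include all the others.

Let $V_1,\ldots,V_d\in\V_s$ represent each row space once, and let $U_1,\ldots,U_d\in\U_s$ represent each column space $q^{s(n-m)}$ times. Form a digraph on $\{1,\ldots,d\}$, with $i\to j$ when $V_i$ is linked to $U_j$. By Lemma \ref{lem:link}(ii) and its dual, every in-degree is $q^{s(n-s)}$, and every out-degree is $q^{s(m-s)}q^{s(n-m)}=q^{s(n-s)}$. By Theorem \ref{thm:konig}, we may renumber the $U_j$ so that $i\to i$ for all $i$. Put $E_i=E(U_i,V_i)$.

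The digraph is strongly connected. To see this, let $Z$ be the set of vertices reachable from $i$. No arc leaves $Z$. As in-degrees equal out-degrees, no arc enters $Z$ either. For any $j$, Lemma \ref{lem:link}(i) gives $k$ with $k\to i$ and $k\to j$. The first arc shows that $k\in Z$, and the second that $j\in Z$.

Finally, consider any idempotent $E(U_i,V_j)$ of rank $s$, and put $C=V_jJU_i\in\G_s$. Take a path $i=i_0\to\cdots\to i_k=j$. By \eqref{eq:rule}, $E_{i_0}\star\cdots\star E_{i_k}=U_iGV_j$ for some $G\in\G_s$. The $t$th power of this element is $U_i(GC)^tC^{-1}V_j$, which equals $E(U_i,V_j)$ when $t$ is the order of $GC$.
\end{proof}

\begin{rem}
If $m=n=r$, then $P=\M_r$, and Theorem \ref{thm:ideals} is Gray's theorem \cite{Gray}. Taking also $s=r-1$ gives the theorems of Erdos \cite{Erdos} and Dawlings \cite{Dawlings}.
\end{rem}

\section{The idempotent generated subsemigroup}\label{sec:E}

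Let $\E$ be the subsemigroup generated by all the idempotents of $S$. If $r=0$, then $\E=\{O\}$.

\begin{thm}\label{thm:E}
If $r\geq1$, then $\E$ consists of $\I_{r-1}$ together with the idempotents $[M,I,N]$. If also $\F$ is finite, then
\[
\rank(\E)=\idrank(\E)=q^{r(L-r)}+\frac{q^r-1}{q-1}.
\]
\end{thm}

\begin{proof}
Let $W=(\M_r\setminus\G_r)\cup\{I\}$ and $T=\{X\in P:\ol X\in W\}$. If $X$ is idempotent, then $X\in P$ and $\ol X$ is idempotent, so $X\in T$. Hence $\E\subseteq T$. Since $\rk\ol X=\rk X$ on $P$, the set $T$ consists of $\I_{r-1}$ and the idempotents $[M,I,N]$. So $T=\E$, by Proposition \ref{prop:idgen}.

Now let $\F$ be finite. Theorem \ref{thm:ideals}, applied to the ideal $\M_r\setminus\G_r$ of $\M_r$, shows that this ideal has a smallest generating set $\Gamma$ consisting of $\qb r{r-1}=(q^r-1)/(q-1)$ idempotents. As $W^\times=\{I\}$, Lemma \ref{lem:lift} gives both formulae.
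\end{proof}

\end{document}
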